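# A short proof of Edgeworth expansions for sums of lattice means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decrouez and Hall showed that a sum of independent means of lattice-valued random variables needs no continuity correction when the lattices of two of the means are sufficiently out of step. They also identified the discontinuous term for two samples, and bounded it through the type of an irrational number. We give a short proof of both of their theorems, by adding uniform noise to the sum and inverting its characteristic function. Narrow noise shows when the discontinuous term is negligible, and noise of the full lattice width gives the term explicitly. No lattice Edgeworth expansion, smoothing inequality or discrepancy bound is assumed, and any number of samples is treated at once. The method also gives a necessary and sufficient condition for the smooth expansion to hold.

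**Keywords:** characteristic function; continuity correction; Edgeworth expansion; irrational number; lattice distribution; uniform noise.

## 1. Introduction

### 1.1. Background: One lattice and several

Suppose that $T$ is the standardised mean of $n$ observations from a lattice population with finite third moment and skewness $\beta$. Then $T$ lies on a lattice $a+h\mathbb Z$, with maximal edge width $h$ of size $n^{-1/2}$. Esseen [6] proved that, uniformly in $x$,

$$P(T\le x)=\Phi(x)+\tfrac16 n^{-1/2}\beta(1-x^2)\phi(x)+h\,\phi(x)\,\psi\{(x-a)/h\}+o(n^{-1/2}).\tag{1.1}$$

Here $\Phi$ and $\phi$ are the standard normal distribution function and density, and $\psi(x)=\lfloor x\rfloor-x+\frac12$. The term in $\psi$ is the reason for continuity corrections.

A sum of several independent means, such as a sum or difference of binomial proportions, involves several lattices. Decrouez and Hall [3] found that the discontinuous term can then be of smaller order, depending on the arithmetic of the sample sizes. They went on to use this effect to construct confidence intervals [4].

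### 1.2. Contributions of the present paper

We prove Theorems 1 and 2 of [3] in full. The original argument has several stages. It reduces the problem to two samples, applies (1.1) to each, and integrates one discontinuous term against the other. The resulting series is cut into blocks, which are bounded using the Koksma and Erdős–Turán inequalities and, for Theorem 2, a discrepancy estimate for irrationals of given type.

Our proof omits all of these stages. The characteristic function of a standardised lattice mean has peaks at the multiples of $2\pi/h$. Multiplying by the characteristic function of a second mean damps the $\ell$th peak by a factor $\exp(-bn\langle\ell\rho\rangle^2)$. Here $b>0$ is a constant, $\rho$ is the ratio of the two edge widths, and $\langle y\rangle$ is the distance from $y$ to the nearest integer. This damping explains the conditions in [3].

To pass to distribution functions we add uniform noise, which makes ordinary Fourier inversion available. Narrow noise can be removed again by monotonicity, and noise of width $h$ by an exact identity. Beyond Fourier inversion, only calculus and the standard properties of characteristic functions are used. Block notation appears only because one of the formulae in [3] is stated in terms of it.

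### 1.3. Relation to earlier work

We know of no proof of these theorems other than that in [3], but our ingredients have precedents. Lemma 1 below is textbook material, proved here for completeness. Smoothing a single lattice sum by uniform noise is classical; see Feller [7, Section XVI.4], Singh [10] and the account in Zhang and Xia [11], and compare Kolassa and McCullagh [9]. He and Cheng [8] recently combined it with removal by monotonicity, for identically distributed summands.

The closest work in method is that of Bobkov [2]. Using Esseen's smoothing inequality, he obtained the exponent in Theorem 2(ii) for sums of independent copies of $X'+\alpha X''$, where $X'$ and $X''$ are independent random signs and $\alpha$ is a fixed irrational. The triangle inequality in our Section 3.1.2 is the one used in his Lemma 6.1. In his setting the ratio of edge widths is fixed, whereas here it may oscillate or tend to a rational number. Angst and Poly [1] also obtain expansions from quantitative bounds on characteristic functions. Dolgopyat and Hafouta [5] give necessary and sufficient conditions for local expansions of integer-valued sums.

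## 2. Main results

### 2.1. Expansions with remainder $o(n^{-1/2})$

Fix $k\ge2$ nondegenerate populations. The $j$th has mean $\mu_j$ and variance $\sigma_j^2$, and is supported on $x_j+e_j\mathbb Z$, with $e_j$ maximal. Draw independent random samples $X_{j1},\dots,X_{jn_j}$ from them, with means $\bar X_j$. We let $n=n_1+\dots+n_k$ diverge, subject to

$$\min_j\ \liminf_{n\to\infty}\ n_j/n>0.\tag{2.1}$$

Put $S=\sum_j\bar X_j$, $s^2=\operatorname{var}S$, $T=(S-ES)/s$ and $\beta=n^{1/2}E(T^3)$. The smooth Edgeworth approximation and its error are

$$G(x)=\Phi(x)+\tfrac16n^{-1/2}\beta(1-x^2)\phi(x),\qquad \Delta_n=\sup_x|P(T\le x)-G(x)|.\tag{2.2}$$

We have $T=\sum_jY_j$, where $Y_j=(\bar X_j-\mu_j)/s$. The variable $Y_j$ has standard deviation $c_j$ and lies on a lattice $a_j+h_j\mathbb Z$, where

$$c_j=\frac{\sigma_j}{n_j^{1/2}s},\qquad h_j=\frac{e_j}{n_js},\qquad 0\le a_j<h_j.\tag{2.3}$$

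Write $\asymp$ when a ratio is bounded away from zero and infinity. By (2.1), $s\asymp h_j\asymp n^{-1/2}$, $c_j\asymp1$ and $\beta=O(1)$. The ratios studied in [3] are

$$\rho_{j_1j_2}=\frac{e_{j_2}n_{j_1}}{e_{j_1}n_{j_2}}=\frac{h_{j_2}}{h_{j_1}}\asymp1.$$

**Theorem 1.** *Assume (2.1), and that $E|X_{j1}|^3<\infty$ for each $j$.*

*(i) If some pair $j_1<j_2$ satisfies*

$$n^{1/2}|\sin(\ell\rho_{j_1j_2}\pi)|\to\infty\quad\text{for each integer }\ell\ge1,\tag{2.4}$$

*then $\Delta_n=o(n^{-1/2})$.*

*(ii) Suppose that every $\rho_{j_1j_2}$ is a rational number not depending on $n$. Let $h$ be the largest number of which all the $h_j$ are integer multiples, and put $a=\sum_ja_j$. Then $h\asymp n^{-1/2}$ and, uniformly in $x$,*

$$P(T\le x)=G(x)+h\,\phi(x)\,\psi\{(x-a)/h\}+o(n^{-1/2}).\tag{2.5}$$

*In particular $\Delta_n\sim\frac12h\phi(0)$, so the smooth expansion fails by a discontinuous term of size $n^{-1/2}$.*

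This is Theorem 1 of [3], except that part (ii) displays the missing term and does not require the $x_j$ to be equal.

### 2.2. Sharpness of condition (2.4)

Define $d_\ell=d_\ell(n)=\max_j\langle\ell\rho_{1j}\rangle$. The next result is a by-product, and is not used in proving the theorems.

**Proposition 1.** *Under (2.1), and with finite third moments, $\Delta_n=o(n^{-1/2})$ if and only if*

$$n^{1/2}d_\ell\to\infty\quad\text{for each integer }\ell\ge1.\tag{2.6}$$

Since $2\langle y\rangle\le|\sin\pi y|\le\pi\langle y\rangle$, condition (2.4) is therefore necessary as well as sufficient when $k=2$.

### 2.3. Finer expansions under four moments

When $k=2$, put $\gamma=e_1e_2/(\sigma_1\sigma_2)$ and $\xi_n(x)=(x-a_1-a_2)/h_1$, and let

$$\phi(u,x)=\phi(x/c_1-c_3u)\,\phi(c_4u),\qquad c_3=n_1^{1/2}h_2/c_1,\qquad c_4=n_1^{1/2}h_2/c_2.$$

The discontinuous term is given by

$$K_n(x)=\gamma\sum_{\nu\in\mathbb Z}\phi(\nu/n_1^{1/2},x)\,\psi\{\xi_n(x)-\rho_{12}\nu\}.\tag{2.7}$$

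A second form is also used in [3]. Fix $\alpha\in(0,\frac12)$ and an integer $r_0\ge4\alpha/(1-2\alpha)$. Partition $\mathbb Z$ into blocks $\mathcal N_\ell$ of $2\lfloor n^\alpha\rfloor+1$ consecutive integers, with centres $\bar\nu_\ell$. With $\phi_r(u,x)=(\partial/\partial u)^r\phi(u,x)$, define

$$K_n^\dagger(x)=\gamma\sum_{r=0}^{r_0}\sum_\ell\frac{\phi_r(\bar\nu_\ell/n_1^{1/2},x)}{r!\,n_1^{r/2}}\sum_{\nu\in\mathcal N_\ell}(\nu-\bar\nu_\ell)^r\,\psi\{\xi_n(x)-\rho_{12}\nu\}.\tag{2.8}$$

These are formulae (2.20) and (2.10) of [3], with two small corrections. First, the offsets $\xi_{jn}$ there must be computed from $x_j-\mu_j$ rather than $x_j$, since shifting a population does not change $T$. They then equal $a_j/c_j$. Secondly, our $c_4$ equals $(e_2/\sigma_2)(n_1/n_2)^{1/2}$. This agrees with their (2.20), although their definition of $c_4$ has $e_1$ in place of $e_2$.

The *type* of an irrational $\rho_0$ is the supremum $\eta$ of those $\zeta$ for which $\liminf_{\ell\to\infty}\ell^\zeta\langle\ell\rho_0\rangle=0$. By Dirichlet's pigeonhole argument, $1\le\eta\le\infty$.

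**Theorem 2.** *Assume (2.1), and that $E|X_{j1}|^4<\infty$ for each $j$.*

*(i) If $k=2$ then, uniformly in $x$,*

$$P(T\le x)=G(x)+(n_1n_2)^{-1/2}K_n(x)+O(n^{-1}),\tag{2.9}$$

*and the same holds with $K_n^\dagger$ in place of $K_n$.*

*(ii) Let $k\ge2$, and let $\rho_0$ be an irrational of type $\eta$. If some pair $j_1<j_2$ satisfies*

$$|\rho_{j_1j_2}-\rho_0|=O\big(n^{-(1/2)-1/(2\eta)}\big),\tag{2.10}$$

*then $\Delta_n=O\big(n^{\delta-(1/2)-1/(2\eta)}\big)$ for each $\delta>0$.*

Condition (2.10) is slightly weaker than (2.15) of [3], which asks for a strictly faster polynomial rate.

## 3. Proofs

Throughout, $n$ is large. The letters $b$ and $C$ denote positive constants, which may change from line to line but do not depend on $n$, $x$ or the parameter $\varepsilon$ below. We write $R_n$ for any quantity that is $o(n^{-1/2})$ under three moments and $O(n^{-1})$ under four, uniformly in $x$ and $\varepsilon$.

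### 3.1. Preliminaries

#### 3.1.1. The characteristic function

In this subsection $k=1$ is allowed. Define

$$f(t)=Ee^{itT},\qquad g(t)=\int e^{itx}\,dG(x)=e^{-t^2/2}\big\{1+\tfrac16n^{-1/2}\beta(it)^3\big\}.$$

The function $\chi_j(u)=|E\exp(2\pi iuX_{j1}/e_j)|$ is continuous and has period 1. It is less than 1 off the integers, because $e_j$ is maximal, and $1-\chi_j(u)\sim2\pi^2\sigma_j^2u^2/e_j^2$ as $u\to0$. By compactness, $\chi_j(u)\le\exp(-b\langle u\rangle^2)$ for all $u$. Hence, for any $h>0$,

$$|f(2\pi u/h)|=\prod_j\chi_j(uh_j/h)^{n_j}\le\exp\Big\{-bn\sum_j\langle uh_j/h\rangle^2\Big\}.\tag{3.1}$$

Call $h=h(n)$ *admissible* if $h\asymp n^{-1/2}$ and

$$|f(2\pi u/h)|\le\exp(-bn\langle u\rangle^2)\quad\text{for all real }u.\tag{3.2}$$

By (3.1), $h_1$ is always admissible.

**Lemma 1.** *If $h$ is admissible, then*

$$\int_{|t|\le\pi/h}|f(t)-g(t)|\,(1+|t|^{-1})\,dt=R_n.\tag{3.3}$$

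*If also $T$ lies on $a+h\mathbb Z$ then, uniformly in points $y$ of that lattice,*

$$P(T=y)=h\,\phi(y)+O(n^{-1}).\tag{3.4}$$

*Proof.* Expand $\log E\exp\{iy(X_{j1}-\mu_j)\}$ to third order at $y=0$, put $y=t/(n_js)$, multiply by $n_j$ and sum over $j$. For a small fixed $\theta>0$ and $|t|\le\theta n^{1/2}$, this gives

$$f(t)=\exp(-\tfrac12t^2+z),\qquad z=n^{-1/2}\big\{\tfrac16\beta(it)^3+t^3\omega_n(t)\big\}.$$

Here $\omega_n(t)$ is uniformly bounded and tends to zero for each fixed $t$. Under four moments, $|\omega_n(t)|\le Cn^{-1/2}|t|$.

Reduce $\theta$ so that $\theta n^{1/2}\le\pi/h$, and so that $|z|\le t^2/4$ on this range. Since $|e^z-1-z|\le|z|^2e^{|z|}$,

$$|f(t)-g(t)|\le e^{-t^2/4}\big\{n^{-1/2}|t^3\omega_n(t)|+Cn^{-1}t^6\big\}.$$

Thus $|t|\le\theta n^{1/2}$ contributes $R_n$ to (3.3), by dominated convergence in the case of three moments. On the rest of the range $|f|+|g|\le Ce^{-bn}$, by (3.2). This proves (3.3).

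For (3.4), compare the inversion formulae

$$P(T=y)=\frac h{2\pi}\int_{|t|\le\pi/h}e^{-ity}f(t)\,dt,\qquad h\,\phi(y)=\frac h{2\pi}\int e^{-ity-t^2/2}\,dt,$$

using (3.3) and $\int|g(t)-e^{-t^2/2}|\,dt=O(n^{-1/2})$. ∎

#### 3.1.2. Adding and removing noise

Let $U_1,U_2,\dots$ be uniform on $[-\frac12,\frac12]$, independent of each other and of $T$.

**Lemma 2.** *Let $h$ be admissible, fix an integer $m\ge1$, and put $V=\varepsilon h(U_1+\dots+U_m)$, where $0<\varepsilon\le1$. Then*

$$\sup_x|P(T+V\le x)-G(x)|\le R_n+\int_{1/2}^\infty\Big|\frac{\sin\pi\varepsilon u}{\pi\varepsilon u}\Big|^m\,|f(2\pi u/h)|\,\frac{du}u.\tag{3.5}$$

*Proof.* The characteristic function of $V$ is $v(t)=\{\sin(\varepsilon ht/2)/(\varepsilon ht/2)\}^m$. The function $P(T+V\le x)-G(x)$ is continuous and integrable, and its Fourier transform $(g-fv)/(it)$ is integrable. Its supremum norm is therefore at most $(2\pi)^{-1}\int|fv-g|\,|t|^{-1}dt$.

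On $|t|\le\pi/h$, use $|fv-g|\le|f-g|+|g|\,|1-v|$ and $|1-v(t)|\le\frac12t^2EV^2\le Ct^2/n$. By (3.3), this range contributes $R_n$. On $|t|>\pi/h$, the contribution of $g$ is exponentially small. That of $fv$ is at most the integral in (3.5), on putting $t=\pm2\pi u/h$. ∎

We use Lemma 2 in two ways.

*Narrow noise.* Take $h=h_1$. If $\ell\ge1$ is an integer and $|u-\ell|\le\frac12$, then

$$\langle u\rho_{11}\rangle=|u-\ell|,\qquad\langle\ell\rho_{1j}\rangle\le\langle u\rho_{1j}\rangle+\rho_{1j}|u-\ell|.$$

Hence $(u-\ell)^2+d_\ell^2\le C\sum_j\langle u\rho_{1j}\rangle^2$, and (3.1) gives

$$|f(2\pi u/h_1)|\le\exp\{-bn(u-\ell)^2-bnd_\ell^2\}.$$

As $u\ge\ell/2$, this interval contributes at most $Cn^{-1/2}\varepsilon^{-m}\ell^{-m-1}\exp(-bnd_\ell^2)$ to the integral in (3.5).

To remove the noise, note that $|V|\le\tau=m\varepsilon h_1/2$, so that

$$P(T+V\le x-\tau)\le P(T\le x)\le P(T+V\le x+\tau).$$

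Since $|G'|\le C$, we obtain, for each fixed $m$ and all $0<\varepsilon\le1$,

$$\Delta_n\le R_n+Cn^{-1/2}\Big\{\varepsilon+\varepsilon^{-m}\sum_{\ell\ge1}\ell^{-m-1}\exp(-bnd_\ell^2)\Big\}.\tag{3.6}$$

*Noise of full width.* Take any admissible $h$, and $\varepsilon=m=1$. The sine now vanishes at every peak. By (3.2) and $|\sin\pi u|\le\pi\langle u\rangle$, the integral in (3.5) is at most

$$\sum_{\ell\ge1}\frac4{\ell^2}\int|w|\exp(-bnw^2)\,dw=O(n^{-1}).$$

Thus $P(T+hU_1\le x)=G(x)+R_n$. With $I$ denoting an indicator, we have for every real $z$ the identity

$$I(z\ge0)-P(U_1\le z)=\psi(z)\,I(-\tfrac12\le z<\tfrac12).$$

Putting $z=(x-T)/h$ and taking expectations, we find that

$$P(T\le x)=G(x)+E\Big[\psi\Big(\frac{x-T}h\Big)\,I\big(-\tfrac12h\le x-T<\tfrac12h\big)\Big]+R_n.\tag{3.7}$$

### 3.2. Proof of Theorem 1

#### 3.2.1. Proof of part (i)

Relabel the samples so that $(j_1,j_2)=(1,2)$. Then (2.4) implies (2.6). Take $m=1$ in (3.6), and fix $\varepsilon$. The series tends to zero by dominated convergence, so $\limsup n^{1/2}\Delta_n\le C\varepsilon$. Now let $\varepsilon\to0$. ∎

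#### 3.2.2. Proof of part (ii)

We have $h_j=m_jh$, where the positive integers $m_j$ do not depend on $n$ and have greatest common divisor 1. In particular $h\asymp n^{-1/2}$. Choose integers $q_j$ with $\sum_jq_jm_j=1$. Then $\langle u\rangle\le\sum_j|q_j|\langle m_ju\rangle$, so $h$ is admissible by (3.1).

Now $T$ lies on $a+h\mathbb Z$, and exactly one point $y$ of this lattice satisfies $-\frac12h\le x-y<\frac12h$. Since $\psi$ has period 1, the expectation in (3.7) equals $\psi\{(x-a)/h\}P(T=y)$. By (3.4), $P(T=y)=h\phi(x)+O(n^{-1})$, and (2.5) follows.

Finally, $|\psi\{(x-a)/h\}|\le\frac12$, with equality at the lattice points, one of which is within $h$ of the origin. Hence $\Delta_n\sim\frac12h\phi(0)$. ∎

### 3.3. Proof of Theorem 2

Here $R_n=O(n^{-1})$.

#### 3.3.1. Proof of part (i)

*Step 1: The formula with $K_n$.* Use (3.7) with $h=h_1$. Given $Y_2=a_2+\nu h_2$, the indicator there is nonzero for exactly one point $Y_1=y_\nu$ of $a_1+h_1\mathbb Z$, and $y_\nu=x-\nu h_2+O(n^{-1/2})$. The expectation in (3.7) is therefore

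$$\sum_\nu p_\nu q_\nu\,\psi\{\xi_n(x)-\rho_{12}\nu\},\qquad p_\nu=P(Y_1=y_\nu),\quad q_\nu=P(Y_2=a_2+\nu h_2).$$

Apply (3.4), with $k=1$, to each of the standardised means $Y_j/c_j$. Since $\phi'$ is bounded, we have $p_\nu=A_\nu+O(n^{-1})$ and $q_\nu=B_\nu+O(n^{-1})$, uniformly in $\nu$ and $x$, where

$$A_\nu=\frac{h_1}{c_1}\,\phi\Big(\frac{x-\nu h_2}{c_1}\Big),\qquad B_\nu=\frac{h_2}{c_2}\,\phi\Big(\frac{\nu h_2}{c_2}\Big).$$

Also $\sum_\nu q_\nu=1$, and $\sum_\nu A_\nu\le C$ by comparison with an integral. Consequently

$$\sum_\nu|p_\nu q_\nu-A_\nu B_\nu|\le\sum_\nu q_\nu|p_\nu-A_\nu|+\sum_\nu A_\nu|q_\nu-B_\nu|=O(n^{-1}).$$

Since $A_\nu B_\nu=(n_1n_2)^{-1/2}\gamma\,\phi(\nu/n_1^{1/2},x)$, this proves (2.9).

*Step 2: The formula with $K_n^\dagger$.* Formula (2.8) is obtained from (2.7) by replacing $\phi(\cdot,x)$, on each block, by its Taylor polynomial of degree $r_0$ about $\bar\nu_\ell/n_1^{1/2}$. We have $|\nu-\bar\nu_\ell|\le n^\alpha$. Since $c_3\asymp c_4\asymp1$, Leibniz's rule gives $|\phi_{r_0+1}(u,x)|\le C\exp(-bu^2)$. Therefore

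$$|K_n(x)-K_n^\dagger(x)|\le Cn^{-(r_0+1)(1/2-\alpha)}\sum_\nu\exp(-b\nu^2/n)=O(1),$$

because the series is $O(n^{1/2})$ and $(r_0+1)(\frac12-\alpha)\ge\frac12$. The replacement thus changes (2.9) by only $O(n^{-1})$. ∎

#### 3.3.2. Proof of part (ii)

Relabel so that $(j_1,j_2)=(1,2)$. If $\eta=\infty$, it suffices to take $\varepsilon=m=1$ in (3.6). Otherwise, fix

$$0<\kappa<\lambda<1/(2\eta),\qquad\eta<\zeta<1/(2\lambda).$$

By the definition of type and the irrationality of $\rho_0$, we have $\langle\ell\rho_0\rangle\ge b\ell^{-\zeta}$ for all $\ell\ge1$. Since $\lambda\zeta<\frac12$, it follows from (2.10) that, uniformly in $\ell\le n^\lambda$,

$$d_\ell\ge\langle\ell\rho_0\rangle-\ell|\rho_{12}-\rho_0|\ge bn^{-\lambda\zeta}-o(n^{-1/2})\ge\tfrac12bn^{-\lambda\zeta}.$$

In (3.6), take $\varepsilon=n^{-\kappa}$ and a fixed $m\ge\kappa/(\lambda-\kappa)$. Inside the braces, the terms with $\ell\le n^\lambda$ contribute $O\{n^{m\kappa}\exp(-bn^{1-2\lambda\zeta})\}$, which is smaller than any power of $n$. Those with $\ell>n^\lambda$ contribute $O(n^{-m(\lambda-\kappa)})=O(n^{-\kappa})$.

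As $\kappa<\frac12$, we conclude that $\Delta_n=O(n^{-(1/2)-\kappa})$. This is the required result, since $\kappa$ can be arbitrarily close to $1/(2\eta)$. ∎

### 3.4. Proof of Proposition 1

Sufficiency was proved in Section 3.2.1, which used only (2.6). For necessity, suppose that $nd_\ell^2\le C$ along a subsequence, for some fixed $\ell$, and put $t=2\pi\ell/h_1$. Since $\chi_j(u)\ge1-C\langle u\rangle^2$, the identity in (3.1) shows that $|f(t)|\ge b_0$ along this subsequence, for some fixed $b_0>0$.

Let $w(y)=\exp(ity-\frac12b_0y^2)$. Then $|Ew(T)-f(t)|\le\frac12b_0ET^2=\frac12b_0$, while $\int w\,dG\to0$ by the Riemann–Lebesgue lemma. Integration by parts now gives

$$\tfrac12b_0-o(1)\le\Big|Ew(T)-\int w\,dG\Big|\le\Delta_n\int|w'(y)|\,dy\le Cn^{1/2}\Delta_n.$$

Hence $\Delta_n$ is not $o(n^{-1/2})$. ∎
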